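\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[Blow-up and the Poincar\'e exponent]{A short proof that blow-up need not improve the Poincar\'e exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Schioppa's theorem that a single metric space
carries, for every $\beta>1$, a doubling measure for which the space and all
its weak tangents satisfy a $(1,P)$-Poincar\'e inequality exactly when
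$P>\beta$. The space is an explicit compact subset of $\ell^\infty$, and its
Assouad--Nagata and analytic dimensions are $1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background}
A PI-space is a metric space with a doubling measure that satisfies, for some
$P<\infty$, the $(1,P)$-Poincar\'e inequality of Heinonen and
Koskela~\cite{HeK}. Cheeger~\cite{Ch} proved that Lipschitz functions on such
a space are differentiable almost everywhere, and this makes it natural to ask
what its blow-ups can look like.

The inequality gets stronger as $P$ decreases. Laakso's spaces~\cite{La} and
the inverse limits of Cheeger and Kleiner~\cite{CK} satisfy it with $P=1$. One
can spoil the exponent by gluing two spaces along a thin set, but a blow-up at
a typical point does not see that set. Keith asked whether typical blow-ups of
a PI-space always satisfy the inequality with $P=1$, and Schioppa~\cite{Sch}
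showed that they do not. Spaces of Laakso type have since supplied other
examples in the subject, see for instance~\cite{AES,BW}, but we know of no
second proof of Schioppa's result.

\subsection*{Main Result}
We reprove \cite[Theorem~1.1]{Sch}, where the critical exponent $\beta$ is
called $P_c$.

\begin{thm}\label{thm:main}
There exist a compact doubling metric space $X$ of Assouad--Nagata dimension
$1$, a $1$-Lipschitz function $\pi\colon X\to\R$, and doubling measures
$\mu_\beta$ on $X$, $\beta\in(1,\infty)$, such that for every $\beta$:
\begin{enumerate}
\item the space $(X,\mu_\beta)$, and each of its weak tangents, satisfies a
$(1,P)$-Poincar\'e inequality if and only if $P>\beta$;
\item the single chart $(X,\pi)$ is a differentiability atlas for
$(X,\mu_\beta)$, so the analytic dimension is $1$.
\end{enumerate}
\end{thm}

We also recover two further statements of~\cite{Sch}: the measures are mutually
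singular, and $(X,\mu_\beta)$ lies in a class of spaces which is closed under
weak tangents and whose members all have the range of exponents
$(\beta,\infty)$.

\subsection*{Overview}
The idea behind the example is Schioppa's. Lines carry two labels. A digit of
the first label can be changed freely at certain heights, as in~\cite{La}. A
digit of the second can be changed only where the finer digits of the first
all take a special value, and the weight of that value determines $\beta$.
In~\cite{Sch} this rule defines a graph. The proof there constructs
quasigeodesics in the graph, builds three kinds of random curves along them,
applies a modulus criterion for the Poincar\'e inequality, and uses a
discretization theorem to transfer the sharp exponent to asymptotic cones. Our
contribution is a proof that needs none of these steps.

In Section~\ref{sec:space} we realize the gluing rule by a formula with values
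in $\ell^\infty$. Distances can then be read from coordinates, and no paths
have to be constructed.

In Section~\ref{sec:exponents} we find the range of exponents. One geometric
series, of ratio $2^{\beta/P-1}$, compares the means of a function on two
adjacent boxes, and summing over scales gives the Poincar\'e inequality.
Averaging over labels and summing over scales follows the first proof
in~\cite{CK}; the series is a telescoping argument of the kind used throughout
\cite{HaK}. The inequality fails at $P=\beta$ because of the distribution of a
single coordinate function. The test function is the classical truncated
logarithm, which also underlies the modulus bound in~\cite{Sch}.

In Section~\ref{sec:blowup} we note that the bounds on this distribution pass
to limits, and we finish the proof. Besides textbook facts, we use only two
general results of Keith~\cite{Ke}: the equivalence of the usual definitions
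of the Poincar\'e inequality, and its stability under limits
(Theorem~\ref{thm:keith}), on which~\cite{Sch} relies as well.

\subsection*{Notational conventions}
Balls $B=B(x,r)$ are open, $\bar B=\{d(x,\cdot)\le r\}$, and
$\lambda B=B(x,\lambda r)$. The mean of $u$ on $A$ is written $u_A$ or
$\fint_Au$. Unless we say otherwise, the constants implicit in $\lesssim$ and
$\approx$ depend only on $\beta$ and $P$. A space $(Y,\nu)$ satisfies a
\textbf{$(1,P)$-Poincar\'e inequality}, $1\le P<\infty$, if there are
$C,\lambda\ge1$ such that
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|\,d\nu\le Cr\Bigl(\fint_{\lambda B}(\Lip u)^P\,d\nu\Bigr)^{1/P}
\end{equation}
for all balls $B=B(x,r)$ and all Lipschitz $u\colon Y\to\R$. Here
$\Lip u(y)=\limsup_{y'\to y}|u(y')-u(y)|/d(y,y')$. All our spaces are complete
with doubling measures, and for such spaces this is quantitatively equivalent
to the definition by upper gradients \cite[Theorem~2]{Ke}.

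\section{Construction of the space}\label{sec:space}

\subsection{Choice of coordinates}
For $n\ge0$ let $D_n=[0,1]\cap2^{-n}\mathbb Z$. For $k\ge1$ let
$T_k=D_k\setminus D_{k-1}$ and define $h_k=\dist(\cdot,T_k)$ on $[0,1]$. The
sets $T_k$ are disjoint, $0\le h_k\le2^{-k}$, and for $\tau\in D_n$ we have
\begin{equation}\label{eq:h}
\begin{aligned}
h_k(\tau)&=2^{-k}&&\text{if }k>n,\\
h_k(\tau)&\ge2^{-n}&&\text{if }k\le n\text{ and }\tau\notin T_k.
\end{aligned}
\end{equation}
Let $\Sigma=\{0,1\}^{\N}$, with positions numbered from $1$, and let
$Z=[0,1]\times\Sigma\times\Sigma$. We call $a$ and $b$ the \textbf{labels} of
$(t,a,b)\in Z$.

\begin{defn}
For $z=(t,a,b)\in Z$ and $k\ge1$ put
\[
\xi_k(z)=a_k\,h_k(t),\qquad
\eta_k(z)=b_k\max\Bigl\{h_k(t),\ \sup_{j>k}\xi_j(z)\Bigr\},
\]
and let
\[
\Phi(z)=\bigl(t,\xi_1(z),\eta_1(z),\xi_2(z),\eta_2(z),\dots\bigr)\in\ell^\infty.
\]
The space $X$ is $\Phi(Z)$ with the distance of $\ell^\infty$, and
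$\pi\colon X\to[0,1]$ is the first coordinate. We also regard $\xi_k$ and
$\eta_k$ as coordinate functions on $X$.
\end{defn}

\begin{lem}\label{lem:basic}
Let $z=(t,a,b)$ and $z'=(t',a',b')$ be points of $Z$.
\begin{enumerate}
\item The map $s\mapsto\Phi(s,a,b)$ is an isometric embedding. If
$(a_k,b_k)=(a'_k,b'_k)$ for all $k\le n$, then
$\|\Phi(z)-\Phi(z')\|\le|t-t'|+2^{-n-1}$.
\item If $(a_k,b_k)\ne(a'_k,b'_k)$, then
$\|\Phi(z)-\Phi(z')\|\ge\min\{h_k(t),h_k(t')\}$.
\item If $t\in T_k$, changing $a_k$ does not change $\Phi(z)$. If moreover
$a_j=0$ for all $j>k$, neither does changing $b_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every coordinate is $1$-Lipschitz in $t$, and the first equals $t$. It
remains to treat $t=t'$. For $k>n$, both $\xi_k$ and $\eta_k$ take values in
$[0,2^{-n-1}]$. For $k\le n$ we have $\xi_k(z)=\xi_k(z')$ and
$|\eta_k(z)-\eta_k(z')|\le\sup_j|\xi_j(z)-\xi_j(z')|\le2^{-n-1}$.

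(2) One of $\xi_k,\eta_k$ vanishes at one of the two points and is at least
$h_k$ at the other.

(3) The digit $a_k$ enters only through $a_kh_k(t)=0$. Under the additional
hypothesis the factor multiplying $b_k$ vanishes too.
\end{proof}

By (1), $\Phi$ is continuous, so $X$ is compact; also $\diam X=1$. Part (3) is
a binary version of the rule for gluing points and socket points
in~\cite{Sch}. Over the points of $X$ at which $\pi$ is not a dyadic rational,
$\Phi$ has a Borel inverse: there $a_k=1$ exactly when $\xi_k>0$, and $b_k=1$
exactly when $\eta_k>0$.

For $a\in\Sigma$ write $a^n=(a_1,\dots,a_n,0,0,\dots)$. The next lemma will
give both the shape of balls and the Assouad--Nagata dimension.

\begin{lem}\label{lem:sep}
Let $\tau\in D_n$, and let $z=(t,a,b)$ and $z'=(t',a',b')$ satisfy
\[
|t-\tau|,\ |t'-\tau|\le\tfrac34\,2^{-n},\qquad\|\Phi(z)-\Phi(z')\|<2^{-n-2}.
\]
Then $\Phi(\tau,a^n,b^n)=\Phi(\tau,(a')^n,(b')^n)$.
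\end{lem}

\begin{proof}
If $j\le n$ and $\tau\notin T_j$, then $h_j(t),h_j(t')\ge2^{-n-2}$ by
\eqref{eq:h}, and so $(a_j,b_j)=(a'_j,b'_j)$ by Lemma~\ref{lem:basic}(2). Thus
the truncated labels can differ only at a position $k\le n$ with
$\tau\in T_k$, and there is at most one such $k$. If $b_k=b'_k$, the first
half of Lemma~\ref{lem:basic}(3) finishes the proof. Otherwise we may assume
$b_k=1$ and $b'_k=0$. Then $\eta_k(z')=0$, so for $k<j\le n$
\[
a_jh_j(t)\le\eta_k(z)<2^{-n-2}\le h_j(t),
\]
which forces $a_j=0$. Hence $a^n$ vanishes beyond position $k$, and both
halves of Lemma~\ref{lem:basic}(3) apply.
\end{proof}

\subsection{Measures and boxes}
Fix $\beta>1$ and put $w=2^{1-\beta}\in(0,1)$. Let $m$ be the probability
measure on $Z$ under which $t$ and all the digits are independent, $t$ is
uniformly distributed, and
\[
m(a_k=0)=w,\qquad m(b_k=0)=\tfrac12.
\]
We set $\mu=\mu_\beta=\Phi_\#m$. The label $a$ can be read from $\mu$-almost
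every point, and its zeros have asymptotic frequency $w$. Thus different values
of $\beta$ give mutually singular measures.

\begin{defn}
Let $[a]_n$ be the set of sequences whose first $n$ digits are those of $a$. An
\textbf{$n$-box} is a set $Q=I\times[a]_n\times[b]_n\subset Z$, where $I$ is
the closed interval between two consecutive points of $D_n$. Its
\textbf{vertices} are the two points $\Phi(\tau,a^n,b^n)\in\Phi(Q)$ with $\tau$
an endpoint of $I$. Its \textbf{children} are the eight $(n+1)$-boxes that it
contains. An \textbf{$n$-star} is the union of all the $n$-boxes having a given
vertex.
\end{defn}

The $n$-boxes partition $Z$ up to null sets. Lemma~\ref{lem:basic}(1) gives
\begin{equation}\label{eq:diam}
\diam\Phi(Q)<2^{1-n}\quad\text{for every $n$-box }Q.
\end{equation}

\begin{lem}\label{lem:star}
An $n$-star $S$ consists of at most eight $n$-boxes, each of measure
$\approx m(S)$. The children of an $n$-box $Q$ have a common vertex, and each
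has measure $\approx m(Q)$.
\end{lem}

\begin{proof}
Let $v$ be the vertex defining $S$. The interval of each box of $S$ has
$\tau=\pi(v)$ as an endpoint. By Lemma~\ref{lem:basic}(2), the labels of these
boxes agree at every position $k\le n$ with $\tau\notin T_k$, that is, at all
positions $k\le n$ but at most one. This proves the first claim.

The midpoint $s$ of the interval of $Q$ lies in $T_{n+1}$. By
Lemma~\ref{lem:basic}(3), the point $\Phi(s,a^{n+1},b^{n+1})$ depends on
neither $a_{n+1}$ nor $b_{n+1}$, so it is a vertex of every child. A child has
measure $wm(Q)/4$ or $(1-w)m(Q)/4$.
\end{proof}

\subsection{Comparison of balls and stars}

\begin{lem}\label{lem:ball}
For every ball $B=B(x,r)$ of $X$ there are an integer $n\ge0$ with
$\min\{r,1\}\le2^{-n}<16r$, an $n$-star $S$, and an $(n+6)$-box $Q$ such that
\[
Q\subset\Phi^{-1}(\tfrac12B)\subset\Phi^{-1}(B)\subset S\subset\Phi^{-1}(64B),
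\qquad m(S)\lesssim m(Q).
\]
In particular $\mu$ is doubling, and $m(Q)\approx m(S)\approx\mu(B)$.
\end{lem}

\begin{proof}
If $r>1/8$, take $n=0$ and $S=Z$. Otherwise choose $n$ with
$2^{-n-4}<r\le2^{-n-3}$, and let $\tau\in D_n$ be nearest to $\pi(x)$. Any two
points of $\Phi^{-1}(B)$ satisfy the hypotheses of Lemma~\ref{lem:sep}. Hence
$v=\Phi(\tau,a^n,b^n)$ is the same for all $(t,a,b)\in\Phi^{-1}(B)$, and each
of these points lies in an $n$-box with vertex $v$. Let $S$ be the $n$-star
of $v$.

In both cases $\Phi^{-1}(B)\subset S$, and $\diam\Phi(S)<2^{2-n}<64r$ by
\eqref{eq:diam}. Choose an $(n+6)$-box $Q\subset S$ that contains a preimage of
$x$. Then $\diam\Phi(Q)<2^{-n-5}<r/2$, and $m(S)\lesssim m(Q)$ by
Lemma~\ref{lem:star}.
\end{proof}

\section{The range of exponents}\label{sec:exponents}

\subsection{The Poincar\'e inequality above the critical exponent}
Fix $P>\beta$ and a Lipschitz function $u\colon X\to\R$, and let
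$U=u\circ\Phi$. As $U$ is Lipschitz in $t$, the derivative $\partial_tU$ exists
$m$-almost everywhere. As $\Phi$ has a Borel inverse off a null set, there is a
bounded Borel function $Du$ on $X$ with $Du\circ\Phi=\partial_tU$ almost
everywhere. The operator $D$ is linear, $D\pi=1$, and $|Du|\le\Lip u$ almost
everywhere by Lemma~\ref{lem:basic}(1).

For $R\subset Z$ of positive measure write
\[
E(R)=\Bigl(\fint_R|\partial_tU|^P\,dm\Bigr)^{1/P}.
\]
Suppose that $R=J\times A$, where $J$ is an interval and
$A\subset\Sigma\times\Sigma$. The fundamental theorem of calculus in $t$,
followed by averaging and H\"older's inequality, gives
\begin{equation}\label{eq:slice}
\Bigl|U_R-\fint_AU(s,\cdot)\Bigr|\le|J|\,E(R)\qquad\text{for every }s\in J.
\end{equation}
The following lemma is the heart of the proof, and it is where $P>\beta$
enters.

\begin{lem}\label{lem:key}
If two $n$-boxes $Q$ and $Q'$ have a common vertex, then
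\[
|U_Q-U_{Q'}|\lesssim2^{-n}\bigl(E(Q)+E(Q')\bigr).
\]
\end{lem}

\begin{proof}
Write $Q=I\times[a]_n\times[b]_n$, and let $v=\Phi(\tau,a^n,b^n)$ be the common
vertex. We shrink $Q$ in its first two factors only. For $j\ge n$ let
$I_j\subset I$ be the closed interval of length $2^{-j}$ with endpoint $\tau$,
and put
\[
R_j=I_j\times[a^n]_j\times[b]_n.
\]
Then $R_j\subset R_n=Q$ and $m(R_j)=(w/2)^{j-n}m(Q)=2^{-\beta(j-n)}m(Q)$, so
\[
E(R_j)\le2^{\beta(j-n)/P}E(Q).
\]
The midpoint $s$ of $I_j$ lies in $I_{j+1}\cap T_{j+1}$. By
Lemma~\ref{lem:basic}(3), $U(s,\cdot)$ does not depend on digit $j+1$ of the
first label. The label set of $R_{j+1}$ is obtained from that of $R_j$ by
fixing this digit, so by independence $U(s,\cdot)$ has the same mean on both.
Two applications of \eqref{eq:slice} give
\[
|U_{R_j}-U_{R_{j+1}}|\le2^{-j}E(R_j)+2^{-j-1}E(R_{j+1}).
\]
Therefore $U_{R_j}$ converges to a number $L$ with
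\[
|U_Q-L|\le2^{1-n}E(Q)\sum_{i\ge0}2^{(\beta/P-1)i}\lesssim2^{-n}E(Q).
\]

It remains to see that $Q'$ gives the same $L$. For $(t,a',c)\in R_j$, the
point $\Phi(t,a',c)$ is within $2^{1-j}$ of $\Phi(\tau,a^n,c)$, by
\eqref{eq:diam}. So $L$ is the mean of $u(\Phi(\tau,a^n,c))$ over
$c\in[b]_n$. By \eqref{eq:h}, the point $\Phi(\tau,a^n,c)$ is obtained from $v$
by replacing the coordinate $\eta_k$ with $c_k2^{-k}$ for every $k>n$. These
$c_k$ are independent fair digits, so $L$ depends only on $u$, $n$ and $v$.
\end{proof}

\begin{thm}\label{thm:PI}
For $P>\beta$, every Lipschitz function $u$ on $X$ and every ball $B$ of
radius $r$ satisfy
\begin{equation}\label{eq:horizontal}
\fint_B|u-u_B|\,d\mu\lesssim r\Bigl(\fint_{64B}|Du|^P\,d\mu\Bigr)^{1/P}.
\end{equation}
In particular, $(X,\mu)$ satisfies a $(1,P)$-Poincar\'e inequality.
\end{thm}

\begin{proof}
Let $U_j$ be the function equal to $U_R$ on each $j$-box $R$. By
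\eqref{eq:diam}, $U_j\to U$ in $L^\infty(m)$. The mean $U_R$ is a convex
combination of the means on the children of $R$, so Lemmas~\ref{lem:star}
and~\ref{lem:key} give $|U_{j+1}-U_j|\lesssim2^{-j}E(R)$ almost everywhere on
$R$. For any $n$-box $Q$ we obtain
\[
\fint_Q|U-U_Q|\,dm
\lesssim\sum_{j\ge n}2^{-j}\sum_{j\text{-boxes }R\subset Q}\frac{m(R)}{m(Q)}E(R)
\le2^{1-n}E(Q),
\]
because each inner sum is at most $E(Q)$ by Jensen's inequality.

Now take $n$ and $S$ from Lemma~\ref{lem:ball}, and fix an $n$-box $Q_0$ of
$S$. By Lemmas~\ref{lem:star} and~\ref{lem:key}, every $n$-box $Q$ of $S$ has
$E(Q)\lesssim E(S)$ and $|U_Q-U_{Q_0}|\lesssim2^{-n}E(S)$. Hence
\[
\fint_B|u-u_B|\,d\mu\le2\fint_B|u-U_{Q_0}|\,d\mu
\lesssim\fint_S|U-U_{Q_0}|\,dm\lesssim2^{-n}E(S).
\]
Since $2^{-n}<16r$, $S\subset\Phi^{-1}(64B)$ and $m(S)\approx\mu(64B)$, this
proves \eqref{eq:horizontal}.
\end{proof}

\subsection{Failure at the critical exponent}
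We put the obstruction in a form that will pass to limits. Informally, it says
that every ball has two large parts with very little mass between them.

\begin{defn}\label{def:neck}
A space $(Y,\nu)$ \textbf{has $\beta$-necks} if there is a constant $K$ with
the following property. For every ball $B=B(y,r)$ with $r\le1$ there is a
$K/r$-Lipschitz function $f\colon Y\to[0,1]$ such that
\begin{description}
\item[(N1)] $\nu(B)\le K\nu(\bar B\cap\{f=0\})$ and
$\nu(B)\le K\nu(\bar B\cap\{f\ge\frac12\})$;
\item[(N2)] for all $\rho\ge r$ and all integers $l\ge1$,
\[
\nu\bigl(B(y,\rho)\cap\{0<f<2^{-l}\}\bigr)\le K2^{-l\beta}\nu\bigl(\bar B(y,\rho)\bigr).
\]
\end{description}
\end{defn}

\begin{lem}\label{lem:neck}
The space $(X,\mu)$ has $\beta$-necks.
\end{lem}

\begin{proof}
Given $B=B(x,r)$ with $r\le1$, take $n$ and $Q$ from Lemma~\ref{lem:ball}. Put
$k=n+7$ and $f=2^k\eta_k$. This function has values in $[0,1]$ and is
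$128/r$-Lipschitz.

Condition $m$ on an arbitrary $(k-1)$-box, and let $s\in T_k$ be the midpoint
of its interval. Then $2^kh_k(t)=2^k|t-s|$ is uniformly distributed on
$[0,1]$. Considering the two values of $b_k$, we see that $f\circ\Phi=0$ with
probability at least $\frac12$, and $f\circ\Phi\ge\frac12$ with probability at
least $\frac14$. For the box $Q$ this gives (N1).

Next suppose that $0<f(\Phi(z))<2^{-l}$ at a point $z=(t,a,b)$ of the box. Then
$b_k=1$, and so $|t-s|<2^{-k-l}$. For $k<j<k+l$ we have $h_j(s)=2^{-j}$, and
hence
\[
h_j(t)>2^{-j}-2^{-k-l}\ge2^{-k-l}>\eta_k(z)\ge a_jh_j(t).
\]
These $l-1$ digits $a_j$ must therefore vanish. So the event
$0<f\circ\Phi<2^{-l}$ has conditional probability at most
$2^{-l}w^{l-1}=w^{-1}2^{-l\beta}$. For $\rho\ge r$, the $(k-1)$-boxes that meet
$\Phi^{-1}(B(x,\rho))$ lie in $\Phi^{-1}(B(x,2\rho))$ by \eqref{eq:diam}.
Summing over them and using that $\mu$ is doubling gives (N2).
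\end{proof}

\begin{thm}\label{thm:fail}
If $\nu$ is doubling and $(Y,\nu)$ has $\beta$-necks, then $(Y,\nu)$ satisfies
no $(1,P)$-Poincar\'e inequality with $P\le\beta$.
\end{thm}

\begin{proof}
By H\"older's inequality it suffices to refute \eqref{eq:PI} for $P=\beta$. Fix
a ball $B$ of radius $1$ and its function $f$. For integers $N\ge2$ consider
the Lipschitz functions
\[
u_N=\log_2\max\{f,2^{-N}\}.
\]
In this proof, constants may depend on anything except $N$. We have $u_N=-N$
on $\{f=0\}$ and $u_N\ge-1$ on $\{f\ge\frac12\}$, so (N1) gives
\[
\fint_{2B}|u_N-(u_N)_{2B}|\,d\nu\gtrsim N.
\]
On the other hand, $\Lip u_N$ vanishes on the open set $\{f<2^{-N}\}$ and is at
most $2K/f$ elsewhere. Split $\{f\ge2^{-N}\}$ into $\{f\ge\frac12\}$ and the
sets $\{2^{-l-1}\le f<2^{-l}\}$, $1\le l<N$. By (N2),
\[
\fint_{2\lambda B}(\Lip u_N)^\beta\,d\nu
\lesssim1+\sum_{l=1}^{N-1}2^{l\beta}2^{-l\beta}=N.
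\]
Thus \eqref{eq:PI} for $2B$ would give $N\lesssim N^{1/\beta}$, which is false
for large $N$ because $\beta>1$.
\end{proof}

\section{Passing to blow-ups}\label{sec:blowup}

\subsection{Weak tangents}
We use the usual description of pointed measured Gromov--Hausdorff convergence
$(Y_i,\nu_i,q_i)\to(Y',\nu',q')$ for complete, uniformly doubling spaces. All
the spaces are isometrically embedded as closed subsets of one proper metric
space $W$, in such a way that $q_i\to q'$, $Y_i\to Y'$ locally in the Hausdorff
sense, and $\nu_i\to\nu'$ vaguely, that is, against continuous functions with
compact support. A \textbf{weak tangent} of $(Y,d,\nu)$ is a limit of
\[
\Bigl(Y,\ \frac d{r_i},\ \frac{\nu}{\nu(B(q_i,r_i))},\ q_i\Bigr),
\]
where $r_i\to0$ and the points $q_i\in Y$ are arbitrary.

\begin{thm}[{\cite[Theorem~3]{Ke}; see also \cite[Section~9]{Ch}}]\label{thm:keith}
Suppose that complete pointed metric measure spaces, with uniformly doubling
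measures and unit balls of measure $1$ at the base points, converge in the
above sense. Then the limit measure is doubling. If the spaces satisfy a
$(1,P)$-Poincar\'e inequality with uniform constants, then the limit satisfies
a $(1,P)$-Poincar\'e inequality.
\end{thm}

Let $\mathcal F_\beta$ be the class of complete spaces with a doubling measure
that have $\beta$-necks and satisfy a $(1,P)$-Poincar\'e inequality for every
$P>\beta$.

\begin{thm}\label{thm:closed}
Every weak tangent of a space in $\mathcal F_\beta$ belongs to
$\mathcal F_\beta$.
\end{thm}

\begin{proof}
Let $(Y_i,\nu_i)$ be the rescaled spaces and $(Y',\nu')$ their limit in $W$.
Rescaling changes neither the doubling constant nor the constants in
\eqref{eq:PI}. By Theorem~\ref{thm:keith}, we only have to find the necks.

Once $r_i\le1$, the spaces $(Y_i,\nu_i)$ have $\beta$-necks with the same
constant $K$. Given $y\in Y'$ and $r\le1$, choose $y_i\in Y_i$ with $y_i\to y$,
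and let $f_i$ be the function attached to the ball $B(y_i,r)$ of $Y_i$. Extend
$f_i$ to a $K/r$-Lipschitz function $W\to[0,1]$. By the Arzel\`a--Ascoli
theorem we may assume that $f_i$ converges locally uniformly to a
$K/r$-Lipschitz function $f$.

Consider the maps $F_i=(d(y_i,\cdot),f_i)$ and $F=(d(y,\cdot),f)$ from $W$ to
$H=[0,\infty)\times[0,1]$. For $\varphi\in C_c(H)$, the functions
$\varphi\circ F_i$ are supported in a fixed compact set and converge uniformly
to $\varphi\circ F$. So $\sigma_i=(F_i)_\#\nu_i$ converges vaguely to
$\sigma=F_\#\nu'$. Each inequality in (N1) and (N2) has the form
$\sigma_i(O)\le\kappa\,\sigma_i(M)$, where $O$ is open in $H$, $M$ is compact,
and $O,M,\kappa$ do not depend on $i$. Consequently
\[
\sigma(O)\le\liminf_i\sigma_i(O)\le\kappa\limsup_i\sigma_i(M)\le\kappa\,\sigma(M).
\]
Thus $f|_{Y'}$ satisfies (N1) and (N2) for $B(y,r)$.
\end{proof}

\subsection{Completing the proof}

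\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $X$ and the function $\pi$ do not depend on $\beta$. The measures
$\mu_\beta$ are doubling by Lemma~\ref{lem:ball}, and therefore $X$ is a
doubling metric space.

\medskip\noindent\texttt{Step 1: the exponents.}
By Theorem~\ref{thm:PI} and Lemma~\ref{lem:neck}, $(X,\mu_\beta)$ belongs to
$\mathcal F_\beta$. By Theorem~\ref{thm:closed}, so do its weak tangents. By
Theorem~\ref{thm:fail}, a member of $\mathcal F_\beta$ satisfies a
$(1,P)$-Poincar\'e inequality exactly when $P>\beta$.

\medskip\noindent\texttt{Step 2: the Assouad--Nagata dimension.}
The dimension is at least $1$ because $X$ contains a segment. For the upper
bound it suffices (see~\cite{LS}) to cover $X$, for every $s>0$, by two
families of sets of diameter at most $16s$, such that distinct members of one
family are at distance at least $s$. For $s>1/4$ the single set $X$ will do.
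Otherwise choose $n\ge0$ with $2^{-n-3}<s\le2^{-n-2}$. For each vertex $v$ of
an $n$-box, with $\tau=\pi(v)$, put
\[
A_v=\bigl\{\Phi(t,a,b):\ |t-\tau|\le2^{-n-1},\ \Phi(\tau,a^n,b^n)=v\bigr\}.
\]
These sets cover $X$, and $A_v\subset\bar B(v,2^{-n})$ by
Lemma~\ref{lem:basic}(1). Divide them into two families according to the parity
of $2^n\tau$. Let $A_v$ and $A_{v'}$, with $v\ne v'$, be in the same family. If
$\pi(v)\ne\pi(v')$, their images under $\pi$ are at distance at least $2^{-n}$.
If $\pi(v)=\pi(v')$, the sets are at distance at least $2^{-n-2}$ by
Lemma~\ref{lem:sep}.

\medskip\noindent\texttt{Step 3: the chart.}
Let $u\colon X\to\R$ be Lipschitz. We must show that for $\mu$-almost every $x$
there is a unique $c\in\R$ with
\begin{equation}\label{eq:diff}
u(x')-u(x)=c\,(\pi(x')-\pi(x))+o(d(x,x'))\qquad(x'\to x).
\end{equation}
Uniqueness holds at every $x$, because $x$ lies on a segment on which $\pi$ is
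an isometry.

Existence follows from \eqref{eq:horizontal} by the standard Lebesgue point
argument (compare~\cite{Ch}). Since $\mu$ is doubling, almost every $x$ is a
Lebesgue point of $Du$. Fix such an $x$ and some $P>\beta$, and put $c=Du(x)$,
$g=u-c\pi$ and $B_r=B(x,2r)$. The function $Dg=Du-c$ is bounded, so the mean of
$|Dg|^P$ on $64B_r$ tends to $0$ with $r$. By \eqref{eq:horizontal},
\[
\fint_{B_r}|g-g_{B_r}|\,d\mu=o(r).
\]
Let $\Lambda$ be the Lipschitz constant of $g$, and let $0<\varepsilon<1$. For
$x'\in\bar B(x,r)$, the ball $B(x',\varepsilon r)$ lies in $B_r$, and by
doubling it has measure at least $\mu(B_r)/C_\varepsilon$. Hence, uniformly in
such $x'$,
\[
|g(x')-g_{B_r}|\le\Lambda\varepsilon r+\fint_{B(x',\varepsilon r)}|g-g_{B_r}|\,d\mu
\le\Lambda\varepsilon r+C_\varepsilon\,o(r).
\]
Applying this to both $x'$ and $x$, with $r=d(x,x')$, gives
$\Lip g(x)\le2\Lambda\varepsilon$. As $\varepsilon$ is arbitrary,
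\eqref{eq:diff} follows.
\end{proof}

\end{document}
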